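\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{}{0em}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{The sharp range for combining the theorems of Tur\'an and de Bruijn--Erd\H os}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ points and a family of lines, each with at most $(n-1)/(s-1)$ points, such that two lines share at most one point and among any $s$ points two are on a common line. Chakravarty and Mubayi proved that there are at least $(n-1)/(s-1)+s-1$ lines when $s$ is fixed and $n$ is large, and asked about small $n$. We show that their bound fails at $n=\binom{2s-1}{2}$ for every $s\ge3$, and that it holds for all $n>\binom{2s-1}{2}$ apart from at most finitely many pairs $(n,s)$. In the latter range we find the exact minimum, for every residue of $n$ modulo $s-1$, in terms of the corresponding minimum for linear spaces.
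\end{abstract}

\section{Introduction}
A linear space is a finite set of points together with subsets of size at least two, called lines, such that each pair of points lies on exactly one line. De Bruijn and Erd\H os~\cite{dBE} showed that a linear space with more than one line has at least as many lines as points. Near pencils and projective planes attain this bound. Chakravarty and Mubayi~\cite{CM} introduced the following Tur\'an-type relaxation.

\begin{definition}
An $s$-cover of a set $X$ is a family of subsets of $X$, called lines, such that distinct lines share at most one point and every $s$-subset of $X$ has two points on a common line. For $s\ge2$ and $n\ge 2s-1$, let $f(n,s)$ be the least number of lines in an $s$-cover of an $n$-set whose lines have at most $(n-1)/(s-1)$ points.
\end{definition}

Their theorem says that
\begin{equation}\label{cm}
f(n,s)\ge \frac{n-1}{s-1}+s-1
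\end{equation}
once $n$ exceeds an unspecified function of $s$. They showed that (\ref{cm}) is then an equality if $s-1$ divides $n-1$, and is asymptotically tight otherwise. They left open whether (\ref{cm}) holds for small $n$.

It does not. Take $2s-1$ lines in general position in the plane and their $n=\binom{2s-1}{2}$ crossing points. Each point is on two lines, so among any $s$ points two share a line. Each line has $2s-2\le (n-1)/(s-1)$ points. For $s\ge3$ the right side of (\ref{cm}) exceeds $3s-3$, but we have used only $2s-1$ lines.

We show that, for large $s$, this is the last value of $n$ at which (\ref{cm}) fails. Throughout, write
$$k=s-1,\qquad n=k\ell+r,\qquad 1\le r\le k.$$
Thus lines may have at most $\ell$ points, and $n>\binom{2s-1}{2}$ means $\ell\ge2k+1$. Let $h(v,\ell)$ be the least number of lines in a linear space on $v$ points whose lines have at most $\ell$ points. One way to build an $s$-cover is to take $k-1$ disjoint lines of size $\ell$ and a linear space on the other $\ell+r$ points. Our main result says that this is optimal, with one exception.

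\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following holds for all $s\ge2$ and all $n\ge n_0$ with $n>\binom{2s-1}{2}$. If $r\ne2$ or $\ell\ge3k$, then
$$f(n,s)=k-1+h(\ell+r,\ell).$$
If $r=2$ and $\ell<3k$, then
$$f(n,s)=\min\left\{k-1+h(\ell+2,\ell),\ 3k-1+\left\lceil2\sqrt{k(\ell-2k+1)}\right\rceil\right\}.$$
\end{theorem}

We have $h(\ell+1,\ell)=\ell+1$. For $r\ge2$ the value of $h$ depends on which projective planes exist. For instance, by Erd\H os, Mullin, S\'os and Stinson~\cite{EMSS}, it is $q^2+q+1$ if $q^2+2\le\ell+r\le q^2+q+1$ and there is a plane of order $q$. The exception in Theorem~\ref{main} is needed. If $k=\binom q2$ and $\ell=2k+1$, then~\cite{EMSS} gives $h(\ell+2,\ell)\ge q^2+q$, so the first term of the minimum is at least $3k+2q-1$, while the second is $3k+2q-2$.

Below the threshold the answer is different, and here $n$ need not be large.

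\begin{theorem}\label{small}
If $2\le\ell\le2k$, then $f(n,s)\ge k+\lceil\ell/2\rceil+1$, with equality if $r\le\ell/2$.
\end{theorem}

So (\ref{cm}) fails whenever $4\le\ell\le2k$ and $r\le\ell/2$. On the other hand, both expressions in Theorem~\ref{main} are at least $\ell+k+r-1$, which is at least the right side of (\ref{cm}). This gives the following.

\begin{corollary}
Inequality (\ref{cm}) holds for all but finitely many pairs $(n,s)$ with $n>\binom{2s-1}{2}$. For all large $s$, the greatest $n$ for which it fails is $\binom{2s-1}{2}$, and $f(n,s)$ jumps from $2s-1$ to $3s-2$ at the next value of $n$.
\end{corollary}

Our proofs exchange points and lines, which turns the problem into one about matchings in linear hypergraphs. Apart from~\cite{CM}, the closest earlier result is then a theorem of Seymour~\cite{Sey}: among $n$ distinct subsets of an $m$-set, any two sharing at most one element, at least $n/m$ are pairwise disjoint. We use it for Theorem~\ref{small}. It was strengthened by Kahn and Seymour~\cite{KS} and, for large $m$, by the proof of the Erd\H os--Faber--Lov\'asz conjecture by Kang, Kelly, K\"uhn, Methuku and Osthus~\cite{KKKMO}. These results lead to a lower bound of $n/k$ lines, which misses the additive term of order $k$ at issue here. Our Lemma~\ref{low} is in the spirit of the stability theorems in~\cite{KKKMO}, and Lemma~\ref{perfect} uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}.

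We do not compute $n_0$, and we do not decide (\ref{cm}) for the finitely many pairs with $\binom{2s-1}{2}<n<n_0$. The value of $f(n,s)$ for $\ell\le2k$ and $r>\ell/2$ also remains open.

\section{Proof of Theorem~\ref{main}}

\subsection{Notation and Lemmas}
The dual of an $s$-cover is the hypergraph $H$ whose vertices are the lines and which has one edge for each point, namely the set of lines through that point. It is \emph{linear}: two edges share at most one vertex. We allow empty edges and repeated edges of size one, and we count edges with multiplicity. A matching is a family of pairwise disjoint edges. Write $|H|$ for the number of edges, $d(v)$ for the degree of $v$, $\Delta$ for the maximum degree and $\nu$ for the largest size of a matching. Then $f(n,s)$ is the least number $m$ of vertices in a linear hypergraph with
\begin{equation}\label{dual}
|H|=k\ell+r,\qquad\Delta(H)\le\ell,\qquad\nu(H)\le k.
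\end{equation}
We often use the fact that forbidding a vertex $u\ne v$ rules out at most one edge through $v$.

A fractional matching is a nonnegative weighting of the edges with total weight at most $1$ at each vertex. We need the following case of the Frankl--R\"odl--Pippenger theorem, in the fractional form of Kahn~\cite{Kahn}. (Small and repeated edges are handled by padding them with new vertices.)

\begin{theorem}\label{nibble}
For all $R,\varepsilon>0$ there is $\delta>0$ such that the following holds. If a linear hypergraph with edges of size at most $R$ has a fractional matching $x$ with all $x_e\le\delta$, then it has a matching of size at least $(1-\varepsilon)\sum_ex_e$.
\end{theorem}

Our first lemma improves Seymour's bound when the degrees are small.

\begin{lemma}\label{low}
For every $\varepsilon>0$ there is $\delta>0$ such that the following holds for large $\ell$. Let $F$ be a linear hypergraph with $\Delta(F)\le\delta\ell$, and let $W$ be a set of at most $3\ell$ vertices such that every edge has at most one vertex outside $W$. If $b\ge1$ is an integer and $\nu(F)\le b$, then
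$$|F|\le(0.6b+0.4)(|W|+\varepsilon\ell).$$
\end{lemma}

\begin{proof}
For $E\subset F$, let $\lambda(E)$ be the average, over $e\in E$, of the number of edges of $E$ that equal or meet $e$. Put $\lambda(\emptyset)=0$. Tur\'an's theorem gives $|E|\le\nu(E)\lambda(E)$. We first show that any five subfamilies $E_1,\dots,E_5$ of $F$, no two with a common edge, satisfy
\begin{equation}\label{five}
\lambda(E_1)+\dots+\lambda(E_5)\le|W|+\varepsilon\ell.
\end{equation}
Ignore empty subfamilies. Let $d_i(v)$ be the degree of $v$ in $E_i$ and put $\phi_i(v)=d_i(v)/\sqrt{|E_i|}$. Since $\sum_{v\notin W}d_i(v)\le|E_i|$, we have
$$\lambda(E_i)\le1+\sum_v\phi_i(v)^2\le1+\delta\ell+\sum_{v\in W}\phi_i(v)^2.$$
For $Q\subset W$ and a set $I$ of indices, Cauchy--Schwarz and linearity give
\begin{equation}\label{cs}
\sum_{i\in I}\Big(\sum_{v\in Q}\phi_i(v)\Big)^2\le\sum_{i\in I}\sum_{e\in E_i}|e\cap Q|^2\le|Q|^2+\sum_{i\in I}\sum_{v\in Q}d_i(v).
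\end{equation}

Fix $i$ and a power of two $D\le\delta\ell$. Let $Q$ consist of the $v\in W$ with $\phi_i(v)\ge2$ and $D\le d_i(v)<2D$. If $Q\neq\emptyset$ and $\mu=\min_Q\phi_i$, then (\ref{cs}) gives $|Q|(\mu^2-1)\le2D$, so $\sum_Q\phi_i^2\le4|Q|\mu^2\le11D$. Summing over $D$, the values $\phi_i(v)\ge2$ contribute at most $22\delta\ell$ to $\sum_W\phi_i^2$.

Next let $1/\eta$ be a large integer. Let $\psi_i(v)$ be $\phi_i(v)$ rounded down to a multiple of $\eta$ if $\phi_i(v)<2$, and $0$ otherwise. Rounding lowers a square by at most $4\eta$. Split $W$ into at most $(2/\eta)^5$ classes on which every $\psi_i$ is constant. For each class $Q$, (\ref{cs}) gives $\sum_{v\in Q}\sum_i\psi_i(v)^2\le|Q|+\delta\ell$. Altogether
$$\sum_i\lambda(E_i)\le|W|+20\eta|W|+(2/\eta)^5\delta\ell+5(1+23\delta\ell).$$
Choosing first $\eta$ and then $\delta$ small proves (\ref{five}).

Put $q=\lceil b/5\rceil$. We prove the following by induction on $i$. Suppose that $\nu(E)\le c$, where $1\le c\le iq$, and that the $\lambda$-values of any $i$ disjoint subfamilies of $E$ sum to at most $T$. Then $|E|\le T(c+q)/2$.

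If $c\le q$, this follows from $|E|\le cT$. Otherwise repeat the following $q$ times, or until no edge remains: choose a remaining edge that meets the fewest other remaining edges, and delete it together with them. Each round deletes at most $T$ edges, so the deleted family $E'$ has $|E'|\le qT$. The remaining family has matching number at most $c-q$. As $\lambda(E')\ge|E'|/c$, it satisfies the hypothesis with $i-1$ and $T-|E'|/c$. Hence
$$|E|\le|E'|+\Big(T-\frac{|E'|}{c}\Big)\frac c2\le\frac{T(c+q)}2.$$
The lemma is the case $i=5$, $c=b$, because $(b+q)/2\le0.6b+0.4$.
\end{proof}

Given a vertex set $B$, a \emph{link} of $B$ is an edge with exactly two vertices in $B$.

\begin{lemma}\label{perfect}
Let $N$ be large, and let $B$ be a set of $N$ vertices in a linear hypergraph with at most $3N$ vertices. If every vertex of $B$ lies in at least $0.72N$ links, then there is a matching of size $\lfloor N/2\rfloor$.
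\end{lemma}

\begin{proof}
Let $W$ be the set of vertices outside $B$. Discard the links with more than $200$ vertices in $W$. Every vertex of $B$ keeps at least $0.71N$ links. Write $e_{xy}$ for the link through $x,y\in B$, if there is one.

Form $Z\subset W$ by taking each vertex independently with probability $0.001$. For distinct $x,y\in B$, say that $e_{uw}$ \emph{absorbs} $x,y$ if $x,y,u,w$ are distinct, $e_{uw}$ avoids $Z$, and $e_{xu},e_{yw}$ are disjoint links whose vertices in $W$ all lie in $Z$. There are at least $(0.71N-1)(0.42N-O(1))\ge N^2/4$ pairs $(u,w)$ for which the four vertices are distinct, the three links exist, and $e_{xu}\cap e_{yw}=\emptyset$. The three links are then disjoint within $W$, so the conditions on $Z$ hold with probability at least a positive constant. One vertex of $W$ affects at most $3N$ pairs $(u,w)$. By McDiarmid's inequality and a union bound, we can fix $Z$ with $|Z|\le0.003N$ so that every pair $x,y$ has at least $cN^2$ absorbers, where $c>0$ is absolute.

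Let $\gamma=\min(c/12,10^{-5})$, and select each link avoiding $Z$ independently with probability $\gamma/N$. With probability $1-o(1)$, at most $\gamma N$ links are selected and every pair has at least $c\gamma N/2$ selected absorbers. There are at most $1.5N^3$ intersecting pairs of links, so with probability at least $1/2$ at most $3\gamma^2N$ such pairs are selected. Deleting one link from each leaves a matching $M_0$ that covers at most $0.003N$ vertices and contains at least $c\gamma N/4$ absorbers for every pair.

Let $B'$ be the set of vertices of $B$ not covered by $M_0$, and let $N'=|B'|$. The links avoiding $Z$ and the vertices of $M_0$ define a graph on $B'$ with minimum degree at least $0.7N'$. If $X,Y\subset B'$ have sizes $\alpha N'\le\beta N'$, then $X\times Y$ contains at least $\alpha(\beta-0.3)N'^2$ adjacent pairs. Moreover
$$2\alpha(\beta-0.3)\ge\alpha+\beta-1.$$
Indeed, the difference is $\alpha(2\beta-1.6)+1-\beta$, which is nonnegative if $\beta\ge0.8$ and is at least $2\beta^2-2.6\beta+1>0$ otherwise. By the max-flow min-cut theorem, some doubly stochastic matrix with entries at most $2/N'$ is supported on adjacent pairs. Averaging it with its transpose gives weights at most $2/N'$ on our links, with total weight $1$ at each vertex of $B'$. A vertex of $W$ lies in at most $N'/2$ of these links, so this is a fractional matching. By Theorem~\ref{nibble}, some matching $M_1$ of these links covers all but $o(N)$ vertices of $B'$.

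Pair up the uncovered vertices of $B'$, omitting at most one. For each pair $x,y$ in turn, replace an unused absorber $e_{uw}\in M_0$ by $e_{xu}$ and $e_{yw}$. Only $o(N)$ vertices of $Z$ are ever used, and each rules out at most two absorbers for the current pair. So this process yields the required matching from $M_0\cup M_1$.
\end{proof}

For the lower bound, suppose that there is a sequence of hypergraphs $H$ satisfying (\ref{dual}), with $n\to\infty$ and $\ell\ge2k+1$, whose number $m$ of vertices is less than the value in Theorem~\ref{main}. Then $\ell\to\infty$, since $n<\ell^2$. From now on asymptotic notation refers to this sequence and is uniform over the vertices and edges concerned. We pass to subsequences freely. Let $V$ be the vertex set of $H$. Our assumption gives
\begin{equation}\label{assume}
m<k-1+h(\ell+r,\ell).
\end{equation}
Restricting a projective plane of prime order $(1+o(1))\sqrt{\ell+r}$ to $\ell+r$ points shows that $h(\ell+r,\ell)\le\ell+r+o(\ell)$. Hence
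\begin{equation}\label{m}
m\le\ell+k+r+o(\ell)\le2\ell+o(\ell),\qquad\text{and}\qquad m\le\ell+k-1\ \text{ if }r=1.
\end{equation}
In particular $m\le3\ell$, and linearity gives
\begin{equation}\label{squares}
\sum_{e\in H}|e|^2\le m^2+m\ell\le12\ell^2.
\end{equation}
Let $\delta$ be given by Lemma~\ref{low} for $\varepsilon=0.01$, and fix $\theta=\min(\delta/2,0.01)$. Call a matching \emph{light} if it covers at most $\theta\ell/3$ vertices.

\begin{lemma}\label{tools}
The following statements hold.
\begin{enumerate}
\item Given $o(\ell^2)$ edges of $H$, all but $o(\ell)$ vertices lie in only $o(\ell)$ of them.
\item Let $T,X\subset V$ be disjoint, with $|T|=o(\ell)$ and $|X|\le\theta\ell/3$. Suppose that each $v\in T$ is given a family of at least $\theta\ell$ edges through $v$. Then we can choose one edge from each family so that the chosen edges are pairwise disjoint, avoid $X$, and cover $o(\ell)$ vertices.
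\item Let $F\subset H$ have $\Delta(F)\le2\theta\ell$ and no light matching of size $b+1$, where $0\le b=o(\ell)$. Suppose that each edge of $F$ has at most one vertex outside $W\subset V$. If $b=0$, then $|F|=O(1)$. If $b\ge1$, then $|F|\le(0.6b+0.4)|W|+0.02b\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By (\ref{squares}) and Cauchy--Schwarz, the sizes of the given edges sum to $o(\ell^2)$.

2. At most $\theta\ell/3$ edges through $v$ have more than $9/\theta$ other vertices. Choose greedily among the rest, avoiding $X$, $T\setminus\{v\}$ and the $o(\ell)$ vertices already covered.

3. By (\ref{squares}), only $O((b+1)^2)$ edges have size above $\theta\ell/(3b+3)$. The other edges of $F$ have matching number at most $b$. This settles $b=0$, and for $b\ge1$ we apply Lemma~\ref{low} to them.
\end{proof}

We now find the approximate structure of $H$.

\begin{lemma}\label{structure}
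One of the following holds.
\begin{enumerate}
\item There is $A\subset V$ with $k-o(\ell)\le|A|\le k$ such that each $v\in A$ lies in $\ell-o(\ell)$ edges containing no other vertex of $A$. (The set $A$ may be empty.)
\item We have $\ell=2k+o(\ell)$, and there is $B\subset V$ with $|B|=\ell+o(\ell)$ such that each $v\in B$ lies in $\ell-o(\ell)$ links of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a fractional matching with all weights at most $2/\ell$. For fixed $R$, the edges of size above $R$ have total weight at most $24\ell/R^2$ by (\ref{squares}), and the others have total weight at most $(1+o(1))k$ by Theorem~\ref{nibble}. So the total weight is at most $k+o(\ell)$. By linear programming duality there is $y:V\to[0,1]$ with
$$y(V)+\frac2\ell\sum_e\max\{1-y(e),0\}\le k+o(\ell),$$
where $y(X)=\sum_{v\in X}y_v$. Multiply by $\ell$ and use $2\max\{t,0\}=|t|+t$ and $|H|\ge k\ell$ to obtain
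\begin{equation}\label{slack}
\sum_vy_v(\ell-d(v))+\sum_e|1-y(e)|=o(\ell^2).
\end{equation}
Since $\ell\,y(V)\ge\sum_ey(e)\ge k\ell-o(\ell^2)$, we also have $y(V)=k+o(\ell)$.

Let $\eta\to0$ sufficiently slowly. By (\ref{slack}) and Lemma~\ref{tools}.1, all but $o(\ell)$ of the vertices with $y_v\ge\eta$ lie in $\ell-o(\ell)$ edges with $y(e)=1+o(1)$. Let $T$ be the set of these vertices, so that $y(V\setminus T)=o(\ell)$. The edges through $v\in T$ are disjoint outside $v$, so
$$(\ell-o(\ell))(1-y_v-o(1))\le y(V)\le\ell/2+o(\ell).$$
Thus $y_v\ge1/2-o(1)$ on $T$.

Also $\sum_ey(e\setminus T)\le\ell\,y(V\setminus T)=o(\ell^2)$. Hence all but $o(\ell^2)$ edges have $y(e\cap T)=1+o(1)$; call them regular. A regular edge meets $T$ either in one vertex of weight $1-o(1)$ or in two vertices of weight $1/2+o(1)$. By Lemma~\ref{tools}.1, after deleting $o(\ell)$ vertices from $T$, each remaining vertex lies in $\ell-o(\ell)$ regular edges that avoid the deleted vertices. Let $A$ and $B$ be the sets of remaining vertices of weight $1-o(1)$ and $1/2+o(1)$, respectively. Then $|A|+|B|/2=k+o(\ell)$.

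If $B=\emptyset$, the first alternative holds after deleting $o(\ell)$ vertices of $A$. Otherwise each vertex of $B$ lies in $\ell-o(\ell)$ links of $B$. Then $\ell-o(\ell)\le|B|\le2k+o(\ell)\le\ell+o(\ell)$, and the second alternative holds.
\end{proof}

\noindent{\bf Proof of Lower Bound for Theorem~\ref{main}.} We derive a contradiction from each alternative of Lemma~\ref{structure}.

\medskip
\noindent{\bf Case 1:} The first alternative holds.

Let $A'$ be the set of vertices that lie in at least $\theta\ell$ edges avoiding $A$. Put $S=A\cup A'$ and $b=k-|S|$, and let $H'$ consist of the edges avoiding $S$. Then $\Delta(H')<\theta\ell$.

\begin{claim}\label{c1}
We have $b\ge0$, and $H'$ has no light matching of size $b+1$.
\end{claim}

\begin{proof}
If $b<0$, delete vertices from $A'$ until $|S|=k+1$ and let $M$ be empty. Otherwise suppose that $M$ is such a light matching. In both cases $|A'|=o(\ell)$ and $|M|+|S|=k+1$. By Lemma~\ref{tools}.2, we can extend $M$ by one edge through each vertex of $A'$, avoiding $A$. At most $0.01\ell$ vertices are now covered.

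Take the vertices $v\in A$ in turn, and add a smallest edge through $v$ that avoids $A\setminus\{v\}$ and all covered vertices. By (\ref{m}), $|V\setminus A|\le1.5\ell+o(\ell)$. If $u$ vertices outside $A$ are covered, there are at least $\ell-u-o(\ell)$ candidate edges. They are disjoint outside $v$ and use at most $1.5\ell-u+o(\ell)$ other vertices. So a step increases $u$ by at most one while $u\le0.4\ell$, and by at most two while $u\le0.7\ell$. There are at most $\ell/2$ steps, so $u$ never exceeds $0.63\ell$ and the process finishes. We obtain a matching of size $k+1$, contrary to (\ref{dual}).
\end{proof}

Thus $0\le b=o(\ell)$, and (\ref{dual}) and (\ref{m}) give
\begin{equation}\label{rest}
|H'|\ge b\ell+r,\qquad|V\setminus S|\le\ell+r+o(\ell).
\end{equation}

\noindent{\bf Case 1.1:} $b\ge2$.

By Lemma~\ref{tools}.3 and (\ref{rest}), $b\ell+r\le(0.6b+0.4)(\ell+r)+0.03b\ell$. That is, $(b-1)(0.4\ell-0.6r)\le0.03b\ell$. But $r\le\ell/2$, so the left side is at least $0.05b\ell$.

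\medskip
\noindent{\bf Case 1.2:} $b=1$.

Let $F$ consist of the edges of $H'$ of size at most $\theta\ell/6$. Any two of them meet, by Claim~\ref{c1}, and $|H'\setminus F|=O(1)$ by (\ref{squares}).

Suppose that $F=H'$. Then $\ell+r$ of its edges correspond to points any two of which are on a line outside $S$. These lines induce a linear space on those points. So $m-(k-1)\ge h(\ell+r,\ell)$, contrary to (\ref{assume}).

Hence there is an edge $z\in H'\setminus F$. If $v$ has degree $d$ in $F$, then each edge of $F$ avoiding $v$ has size at least $d$. There are at least $\ell/2$ such edges, so (\ref{squares}) gives $\Delta(F)=O(\sqrt\ell)$. Every edge of $F$ has at most one vertex in $z$. We may therefore apply Lemma~\ref{low} with $W=V\setminus(S\cup z)$ and arbitrarily small $\varepsilon$. This gives $|F|\le\ell+r-\theta\ell/6+o(\ell)$, whereas $|F|\ge\ell+r-O(1)$.

\medskip
\noindent{\bf Case 1.3:} $b=0$.

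Put $j=|H'|$ and $Z=V\setminus S$. By Lemma~\ref{tools}.3 and (\ref{rest}), $r\le j=O(1)$ and $|Z|\le\ell+o(\ell)$. Call an edge \emph{pure} if it has exactly one vertex in $S$, and let $d^*(v)$ be the number of pure edges through $v\in S$. From $k\ell+r\le j+d^*(v)+(k-1)\ell$ we get
\begin{equation}\label{pure}
d^*(v)\ge\ell+r-j.
\end{equation}
Let $S_0$ be the set of $v\in S$ for which $\{v\}$ is not an edge, and let $k_0=|S_0|$. As $\nu(H)\le k=|S|$,
\begin{equation}\label{block}
\text{for each $z\in H'$, no matching of pure edges covers $S_0$ and avoids $z$.}
\end{equation}
In particular $k_0\ge1$. For $v\in S_0$ we have $d^*(v)\le|Z|$. If $r=1$, then $|Z|\le\ell-1$ by (\ref{m}), so
$$k\ell+1\le j+\sum_{v\in S}\frac{d^*(v)+\ell}2\le j+k\ell-\frac{k_0}2.$$
Hence
\begin{equation}\label{rone}
k_0\le2j-2\quad\text{if }r=1,
\end{equation}
and so $j\ge2$ for every $r$.

By (\ref{pure}), $|Z|=\ell+o(\ell)$, and each $v\in S_0$ lies in at least $2d^*(v)-|Z|$ pure edges of size two. So $v$ is joined by such edges to all but $o(\ell)$ vertices of $Z$. A greedy choice and (\ref{block}) now show that
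$$|Z\setminus z|\le k_0+o(\ell)\le\ell/2+o(\ell)\qquad\text{for all }z\in H'.$$
Two edges share at most one vertex, so $H'$ consists of exactly two edges $z_1,z_2$, and each of $k_0,k,|z_1|,|z_2|$ is $\ell/2+o(\ell)$. By (\ref{rone}), $r=2$. We are therefore in the exceptional case of the theorem, and $p:=\ell-2k+1=o(\ell)$. By (\ref{pure}), each vertex of $S$ has degree $\ell$ and all its edges are pure.

Fix $i\in\{1,2\}$, and let $H_i$ consist of the edges that meet $S_0$ and avoid $z_i$. By averaging, all but $o(\ell)$ vertices of $Z\setminus z_i$ are joined by edges of size two to all but $o(\ell)$ vertices of $S_0$. Call this set $Y_i'$. Let $Y_i''$ be the set of vertices of $Z$ that lie in at least $\theta\ell$ edges of $H_i$ avoiding $Y_i'$. Put $Y_i=Y_i'\cup Y_i''$ and $b_i=k_0-1-|Y_i|$, and let $F_i$ consist of the edges of $H_i$ avoiding $Y_i$. Each edge of $F_i$ has exactly one vertex outside $W_i=Z\setminus(z_i\cup Y_i)$. Both $|W_i|$ and $|b_i|$ are $o(\ell)$.

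\begin{claim}\label{c2}
We have $b_i\ge0$ and $|F_i|\le0.1kb_i$.
\end{claim}

\begin{proof}
Suppose that $F_i$ has a matching $M$ of size $\max\{b_i+1,0\}$. It covers $o(\ell)$ vertices. By Lemma~\ref{tools}.2, extend it by one edge of $H_i$ through each vertex of $Y_i''$, avoiding $Y_i'$. The uncovered part of $S_0$ has size $\ell/2+o(\ell)$, and this size is at most $|Y_i'|$. In the bipartite graph of edges of size two between this part and $Y_i'$, every vertex has $o(\ell)$ nonneighbors. By Hall's theorem we can cover the rest of $S_0$, contrary to (\ref{block}).

Thus $b_i\ge0$ and $\nu(F_i)\le b_i$. In $F_i$, vertices of $W_i$ have degree below $\theta\ell$ and vertices of $S_0$ have degree at most $|W_i|$. If $b_i=0$, then $F_i$ is empty. Otherwise Lemma~\ref{low} gives $|F_i|\le0.02b_i\ell\le0.1kb_i$.
\end{proof}

Let $Y=Y_1\cup Y_2\cup(z_1\cap z_2)$. Write $|Y|=2k-1-g$ and $P=|Z\setminus Y|$. Then $g\ge b_1+b_2+2(k-k_0)$, and both $g$ and $P$ are $o(\ell)$. At least $k_0(\ell-|Y|)=k_0(p+g)$ edges meet $S_0$ and avoid $Y$. Each of them lies in $F_1\cup F_2$ or meets both of the disjoint sets $z_1\setminus Y$ and $z_2\setminus Y$. By linearity and Claim~\ref{c2},
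$$P^2/4\ge k_0(p+g)-0.1kg\ge kp+kg/2,$$
where we used $k-k_0\le g$, $p=o(k)$ and $k_0=k-o(k)$. It follows that $P\ge g$ and $(P-g)^2\ge P^2-2kg\ge4kp$. Therefore
$$m=k+|Y|+P=3k-1+(P-g)\ge3k-1+2\sqrt{kp}.$$
This contradicts the choice of $H$ and completes Case 1.

\medskip
\noindent{\bf Case 2:} The second alternative holds.

Let $S$ be the set of vertices that lie in at least $\theta\ell$ edges avoiding $B$. Let $Q$ be the set of vertices outside $B\cup S$ that lie in at least $\theta\ell$ edges with exactly one vertex in $B$. Put
$$C=B\cup Q,\qquad W=V\setminus C,\qquad b=2k+1-|C|-2|S|.$$
Let $F$ consist of the edges that avoid $S$ and have at most one vertex in $C$. A vertex of $B$ lies in only $o(\ell)$ edges other than links of $B$, so $\Delta(F)\le2\theta\ell$.

\begin{claim}\label{c3}
We have $b\ge0$, and $F$ has no light matching of size $b+1$.
\end{claim}

\begin{proof}
If $b<0$, delete vertices from $S\cup Q$ for as long as $|B|+|Q|+2|S|\ge2k+2$ remains true, and let $M$ be empty. Otherwise suppose that $M$ is such a light matching. In both cases $|S|+|Q|=o(\ell)$ and
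$$|B|+|Q|+2|S|+|M|\ge2k+2.$$
Let $t$ edges of $M$ meet $Q$. By Lemma~\ref{tools}.2, extend $M$ by an edge avoiding $B$ through each vertex of $S$, and by an edge with one vertex in $B$ through each uncovered vertex of $Q$. We now have $|M|+|S|+|Q|-t$ edges. They cover at most $0.01\ell$ vertices, of which at most $|M|+|Q|-2t$ lie in $B$. Apply Lemma~\ref{perfect} to the uncovered part of $B$ and the edges that avoid all covered vertices. This extends our matching to one of size at least $\lfloor(|B|+|Q|+2|S|+|M|)/2\rfloor\ge k+1$, a contradiction.
\end{proof}

Hence $b$, $|S|$ and $|Q|$ are $o(\ell)$, and (\ref{m}) gives $|W|\le k+r+o(\ell)$. By linearity $|H|\le|S|\ell+\binom{|C|}2+|F|$. Also
$$|H|=\binom{2k+1}2+k(\ell-2k-1)+r,\qquad\binom{|C|}2=\binom{2k+1}2-(2|S|+b)(\ell-o(\ell)).$$
Consequently
\begin{equation}\label{surplus}
|F|\ge r+k(\ell-2k-1)+(|S|+b)(\ell-o(\ell)).
\end{equation}
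If $b\ge1$, then Lemma~\ref{tools}.3 and $r\le k\le\ell/2$ give
$$|F|\le(0.6b+0.4)(k+r)+0.03b\ell\le r+0.83b\ell,$$
contrary to (\ref{surplus}). So $b=0$, and $j:=|F|=O(1)$. Now (\ref{surplus}) forces $S=\emptyset$, $\ell=2k+1$ and $r\le j$. Thus $|C|=2k+1$, and exactly $\binom{|C|}2-(j-r)$ edges have at least two vertices in $C$. It follows that all but $O(1)$ pairs in $C$ lie in links of $C$, and that all pairs do if $j=r$.

\medskip
\noindent{\bf Case 2.1:} $j\ge2$.

Since $|W|\le k+o(k)$, linearity gives an edge $z\in F$ with $|z|\le k/2+o(k)$. The set $C\setminus z$ has $2k$ or $2k+1$ vertices, and each of them lies in at least $1.5k-o(k)$ links of $C$ that avoid $z$. Lemma~\ref{perfect} gives a matching of size $k$ avoiding $z$. Adding $z$ contradicts (\ref{dual}).

\medskip
\noindent{\bf Case 2.2:} $j=1$.

Let $F=\{z\}$. Here $r=1$, so every pair in $C$ lies in a link, and $|W|\le k-1$ by (\ref{m}). Hence each vertex of $C$ lies in at most $k-1$ links of size greater than two. On a set of $2k$ vertices of $C\setminus z$, the links of size two form a graph of minimum degree at least $k$. By Dirac's theorem this graph has a perfect matching. Adding $z$ contradicts (\ref{dual}), and the lower bound is proved. \qed

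\bigskip
\noindent{\bf Proof of Tightness for Theorem~\ref{main}.} Take $k-1$ disjoint lines of size $\ell$ and an optimal linear space on the other $\ell+r$ points. Among any $k+1$ points, two lie in the same one of these $k$ parts. So $f(n,s)\le k-1+h(\ell+r,\ell)$.

Now let $r=2$ and $\ell<3k$. Put $p=\ell-2k+1\le k$ and $P=\lceil2\sqrt{kp}\rceil\le2k$. Take disjoint sets $S,Y_1,Y_2,\{o\},P_1,P_2$ of sizes $k$, $k-1$, $k-1$, $1$, $\lfloor P/2\rfloor$, $\lceil P/2\rceil$. Since $|P_1||P_2|=\lfloor P^2/4\rfloor\ge kp$, there is a bipartite graph between $P_1$ and $P_2$ with $kp$ edges. Its maximum degree is at most $k$. By K\"onig's theorem it splits into $k$ matchings, and exchanges along alternating paths make all of them have size $p$. Index them as $M_v$, $v\in S$. Let $H$ have the edges
\begin{gather*}
z_1=\{o\}\cup Y_2\cup P_1,\qquad z_2=\{o\}\cup Y_1\cup P_2,\\
\{v,y\}\quad(v\in S,\ y\in Y_1\cup Y_2\cup\{o\}),\qquad\{v\}\cup e\quad(v\in S,\ e\in M_v).
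\end{gather*}
Then $H$ is linear and has $3k-1+P$ vertices and $k\ell+2$ edges. Vertices of $S$ have degree $\ell$, and the others have degree at most $k+2\le\ell$. If a matching contains $z_i$, then all its other edges meet $Y_i$. If it contains neither $z_1$ nor $z_2$, then all its edges meet $S$. So $\nu(H)\le k$, and $H$ satisfies (\ref{dual}). \qed

\section{Proof of Theorem~\ref{small}}

\noindent{\bf Proof of Lower Bound for Theorem~\ref{small}.} Let $H$ be a linear hypergraph on $m$ vertices satisfying (\ref{dual}). Let $a$ be the number of vertices $v$ for which $\{v\}$ is an edge. Delete these vertices, all edges through them, and all empty edges. The remaining hypergraph $H'$ has $m'=m-a$ vertices, and its edges are distinct sets of size at least two. Put $\nu'=\nu(H')$ and $c=k-a-\nu'$. Then $c\ge0$, and $H$ has at most $c$ empty edges. So
$$|H'|\ge k\ell+1-a\ell-c=\nu'\ell+c(\ell-1)+1,$$
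and in particular $\nu'\ge1$.

If $\nu'\ge\lceil\ell/2\rceil$, then $m'\ge2|H'|/\ell>2\nu'+c$. Otherwise $\nu'\le\lfloor\ell/2\rfloor\le\ell-1$, and Seymour's theorem gives $m'\ge|H'|/\nu'>\ell+c$. In both cases $m'\ge\nu'+c+\lceil\ell/2\rceil+1$. Adding $a$ gives $m\ge k+\lceil\ell/2\rceil+1$. \qed

\bigskip
\noindent{\bf Proof of Tightness for Theorem~\ref{small}.} Put $j=\lceil\ell/2\rceil\le k$. We use a graph familiar from the work of Chv\'atal and Hanson~\cite{CH}. Take $K_{2j+1}$ and, if $\ell$ is odd, delete $j+1$ edges that together cover all its vertices. This graph has maximum degree $\ell$, matching number at most $j$, and $j\ell+\lfloor\ell/2\rfloor$ edges. Add $k-j$ new vertices, each in $\ell$ edges of size one. If $r\le\ell/2$, we can delete edges until exactly $k\ell+r$ remain. The result satisfies (\ref{dual}) and has $k+j+1$ vertices. \qed

\begin{thebibliography}{9}
\bibitem{CM} S. Chakravarty and D. Mubayi, Combining the theorems of Tur\'an and de Bruijn--Erd\H os, arXiv:2411.14634 (2024).
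\bibitem{CH} V. Chv\'atal and D. Hanson, Degrees and matchings, \emph{J. Combin. Theory Ser. B} 20 (1976), 128--138.
\bibitem{dBE} N. G. de Bruijn and P. Erd\H os, On a combinatorial problem, \emph{Indag. Math.} 10 (1948), 421--423.
\bibitem{EMSS} P. Erd\H os, R. C. Mullin, V. T. S\'os and D. R. Stinson, Finite linear spaces and projective planes, \emph{Discrete Math.} 47 (1983), 49--62.
\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, \emph{Random Structures Algorithms} 8 (1996), 149--157.
\bibitem{KS} J. Kahn and P. D. Seymour, A fractional version of the Erd\H os--Faber--Lov\'asz conjecture, \emph{Combinatorica} 12 (1992), 155--160.
\bibitem{KKKMO} D. Y. Kang, T. Kelly, D. K\"uhn, A. Methuku and D. Osthus, A proof of the Erd\H os--Faber--Lov\'asz conjecture, \emph{Ann. of Math.} 198 (2023), 537--618.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
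\bibitem{Sey} P. D. Seymour, Packing nearly-disjoint sets, \emph{Combinatorica} 2 (1982), 91--97.
\end{thebibliography}
\end{document}
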